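\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\epf}{\ $\Box$\vspace{2ex}}

\begin{document}

\begin{center}
{\large\bf The three-series theorem on Banach--Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Summary} \ Liao's three-series criterion for independent products is shown to hold on a separable Banach--Lie group if and only if the Lie algebra is isomorphic to a Hilbert space. Its sufficiency half holds if and only if the Lie algebra has type 2. Under a geometric assumption, its necessity half holds if and only if the Lie algebra has cotype 2. In the Hilbert case the criterion is sharpened to a two-sided maximal inequality. Products of random operators are treated as an application.
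\end{quote}

\section{Introduction and main results}\label{sec1}

Kolmogorov's three-series theorem decides the almost sure convergence of a series of independent real random variables from three deterministic series: the probabilities of large terms, the truncated means, and the truncated variances. For sums in a Banach space the criterion is governed by type and cotype, and it is valid only in spaces isomorphic to a Hilbert space; see \cite{HP,kwapien} and the survey \cite{heyer}.

Products in a finite-dimensional Lie group were studied by Maksimov \cite{mak1}, who later considered locally compact groups \cite{mak2}. Liao \cite{liao} proved the full three-series theorem on every finite-dimensional Lie group. In infinite dimensions, T.~A.~Skorohod \cite{skorohod} gave a criterion of three-series type for products of linear operators on a Hilbert space. Multiplicative processes on general Banach--Lie groups have recently been studied in \cite{BRT}.

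Here we determine all the separable Banach--Lie groups on which Liao's theorem is true, and we give it a quantitative form. The proof in \cite{liao} uses compactly supported test functions and weak compactness in path space. We compare the product directly with a sum instead. This also gives a new proof in finite dimensions.

Let $G$ be a separable real Banach--Lie group with identity $e$ and Lie algebra $(\fg,\|\cdot\|)$. Fix a Borel neighborhood $U$ of $e$ and a Borel injection $\phi:U\to\fg$ with $\phi(e)=0$, whose restriction to some open neighborhood of $e$ is a smooth chart. Assume that $\phi(U)$ is bounded and convex and, if $\dim\fg=\infty$, that it is open or closed. For independent $G$-valued random variables $x_n$, define the truncated means $b_n\in U$ and the centered terms $\xi_n$ by
\[
\phi(b_n)=E[\phi(x_n)1_{[x_n\in U]}],\qquad \xi_n=\phi(x_n)1_{[x_n\in U]}-\phi(b_n).
\]
A hat denotes a partial product: $\hat x_n=x_1\cdots x_n$ and $\hat x_0=e$. The conditions of \cite{liao} are
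\vspace{1ex}

\noindent (G1) \ $\sum_nP(x_n\notin U)<\infty$;

\noindent (G2) \ $\hat b_n$ converges in $G$;

\noindent (G3) \ $\sum_nE\|\xi_n\|^2<\infty$.
\vspace{1ex}

\noindent We write (G3$_p$) for $\sum_nE\|\xi_n\|^p<\infty$. We call a set of conditions \emph{sufficient on $G$} if, for every independent sequence, they imply that $\hat x_n$ converges almost surely. We call them \emph{necessary on $G$} if the reverse implication holds for every independent sequence.

\begin{theo}\label{th1}
Conditions (G1)--(G3) are necessary and sufficient on $G$ if and only if $\fg$ is isomorphic, as a Banach space, to a Hilbert space.
\end{theo}

The two halves can be separated. Throughout, $\eps_k,\eps_k'$ are independent random signs. The space $\fg$ has \emph{type} $p\in(1,2]$ if $\|\sum\eps_ka_k\|_{L^2}\le C(\sum\|a_k\|^p)^{1/p}$ for all finite families in $\fg$. It has \emph{cotype} 2 if $\sum\|a_k\|^2\le C\|\sum\eps_ka_k\|_{L^2}^2$. It has \emph{property} $(\Delta)$ of Kalton and Weis \cite{KW} if
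\[
\Big\|\sum_{j\le k}\eps_j\eps'_ka_{jk}\Big\|_{L^2}\le C\Big\|\sum_{j,k}\eps_j\eps'_ka_{jk}\Big\|_{L^2}.
\]
We will refer to the following assumption.
\vspace{1ex}

\noindent (H) \ $\fg$ has type $p$ for some $p>1$, or $\fg$ has property $(\Delta)$.
\vspace{1ex}

\noindent It holds for uniformly convex spaces and for Banach lattices of finite cotype, including $L^1$; see \cite[Chapter 7]{HNVW}.

\begin{theo}\label{th2}
Let $1<p\le2$. Conditions (G1), (G2), (G3$_p$) are sufficient on $G$ if and only if $\fg$ has type $p$.
\end{theo}

When $b_n$ is close to $e$, as it is for large $n$ under (G2), let $T_n$ be the derivative at $\xi=0$ of the map $\xi\mapsto\phi\big(\hat b_{n-1}\,\phi^{-1}(\phi(b_n)+\xi)\,\hat b_n^{-1}\big)$.

\begin{theo}\label{th3}
Assume (H). Conditions (G1)--(G3) are necessary on $G$ if and only if $\fg$ has cotype 2. In that case $\hat x_n$ converges almost surely if and only if (G1) and (G2) hold and $\sum_nT_n\xi_n$, taken over large $n$, converges almost surely in $\fg$.
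\end{theo}

Theorem~\ref{th1} follows from these two results. Type 2 implies (H), and by Kwapie\'n's theorem \cite{kwapien} a Banach space has both type 2 and cotype 2 exactly when it is isomorphic to a Hilbert space.

If all $b_n=e$ and $x_n\in U$, then $T_n=\Id$, and the last part of Theorem~\ref{th3} says that $\hat x_n$ and $\sum\phi(x_n)$ converge or diverge together. This extends the principle of \cite{mak1}. Theorems \ref{th1} and \ref{th2} need no assumption on $\fg$. We have not been able to decide whether (H) can be dropped from Theorem~\ref{th3}; the trace class is a cotype 2 space that fails (H).

For the quantitative form, put $|g|=\min(1,\|\phi(g)\|)$ for $g\in U$ and $|g|=1$ otherwise. For independent $x_1,\ldots,x_N$ let
\[
\Lambda_p=\min\Big\{1,\ \sum_{n\le N}P(x_n\notin U)+\max_{n\le N}|\hat b_n|^2+\sum_{n\le N}E\|\xi_n\|^p\Big\}.
\]
From now on, $C$ denotes constants that depend only on $G$, $U$, $\phi$, the norm and $p$. They never depend on $N$ or on the distributions.

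\begin{theo}\label{th4}
(a) If $\fg$ has type $p\in(1,2]$, then $E\max_{n\le N}|\hat x_n|^2\le C\Lambda_p$.

\noindent (b) If $\fg$ has cotype 2 and satisfies (H), then $\Lambda_2\le C\,E\max_{n\le N}|\hat x_n|^2$.

\noindent In particular, if $\fg$ is isomorphic to a Hilbert space, then
\[
C^{-1}\Lambda_2\ \le\ E\max_{n\le N}|\hat x_n|^2\ \le\ C\Lambda_2.
\]
\end{theo}

\noindent{\bf Example 1:} \ For $1<q<\infty$, let $G_q$ be the group of invertible operators $x$ on $\ell^2$ with $x-\Id$ in the Schatten class $S^q$. Take $\phi(x)=x-\Id$ and $U=\{\|x-\Id\|_{S^q}\le r\}$, where $0<r<1$. The space $S^q$ has type $\min(q,2)$ and cotype $\max(q,2)$ \cite{TJ}, and no better, because it contains $\ell^q$. So (G1)--(G3) are sufficient on $G_q$ exactly when $q\ge2$, and necessary exactly when $q\le2$. For $q=2$, compare \cite{skorohod}. Since $G_2$ contains every $GL(k,\bR)$, Theorem~\ref{th4} gives a two-sided inequality for products of $k\times k$ random matrices, with constants that depend on $r$ but not on $k$.
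\vspace{2ex}

\noindent{\bf Example 2:} \ Let $M$ be a compact manifold and $L$ a finite-dimensional Lie group. For $s>\frac12\dim M$, the Sobolev maps $H^s(M,L)$ form a Lie group modelled on a Hilbert space. Hence the three-series theorem holds on it, and in particular on Sobolev loop groups.
\vspace{2ex}

\noindent{\bf Example 3:} \ Let $\Gamma$ be a countable group and let $G$ be the group of invertible elements of the real convolution algebra $\ell^1(\Gamma)$. Suppose $\sup_n\|a_n\|<1$. By Theorem~\ref{th3} and Khintchine's inequality, $(1+\eps_1a_1)\cdots(1+\eps_na_n)$ converges almost surely in $G$ if and only if $\sum_{\gamma\in\Gamma}(\sum_na_n(\gamma)^2)^{1/2}<\infty$.

\section{Comparing a product with a sum}\label{sec2}

We use the following facts about independent centered square integrable $\fg$-valued variables $w_k$; see \cite[Chapters 6 and 9]{LT}. For $1\le p\le2$, the $L^p$ norms of $\sum w_k$ and $\sum\eps_kw_k$ agree up to a factor 2. Consequently
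\begin{equation}\label{tc}
E\Big\|\sum w_k\Big\|^p\le C\sum E\|w_k\|^p,\qquad \sum E\|w_k\|^2\le C\,E\Big\|\sum w_k\Big\|^2
\end{equation}
hold under type $p$ and cotype 2 respectively. In every Banach space, Hoffmann-J\o rgensen's inequality gives
\begin{equation}\label{HJ}
\Big\|\sum w_k\Big\|_{L^2}\le C\Big(E\Big\|\sum w_k\Big\|+\big\|\max_k\|w_k\|\,\big\|_{L^2}\Big).
\end{equation}
If the $w_k$ are uniformly bounded, then $\sum w_k$ converges almost surely if and only if it converges in $L^2$.

We first replace $\phi$ by a map defined on all of $G$. The extra real coordinate records that a point is far from $e$. Give $\fg\oplus\bR$ the maximum norm, and identify $\fg$ with $\fg\oplus0$.

\begin{lemm}\label{lepsi}
There are a Borel map $\psi:G\to\fg\oplus\bR$, a bounded bilinear map $B$ on $\fg\oplus\bR$ with values in $\fg$, and a constant $K$ with the following properties. The map $\psi$ equals $\phi$ near $e$, the norm $\|\psi(g)\|$ is at most 1 and comparable to $|g|$, and for all $g,h\in G$,
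\begin{align}
\|\psi(gh)-\psi(g)-\psi(h)\|&\le K|g||h|,\label{first}\\
\|\psi(gh)-\psi(g)-\psi(h)-B(\psi(g),\psi(h))\|&\le K|g||h|(|g|+|h|).\label{second}
\end{align}
\end{lemm}

\pf Let $V_r=\{g\in U:\|\phi(g)\|<r\}$. For small $r$ these sets form a base of neighborhoods of $e$. Put $\mu(u,v)=\phi(\phi^{-1}(u)\phi^{-1}(v))$. Choose $r_0<1$ so that $V_{r_0}V_{r_0}$ lies in the domain of the chart and the first three derivatives of $\mu$ are bounded for $\|u\|,\|v\|<r_0$. Since $\mu(u,0)=u$ and $\mu(0,v)=v$,
\begin{equation}\label{mu}
\mu(u,v)-u-v=\int_0^1\!\!\int_0^1\partial_1\partial_2\mu(\alpha u,\beta v)(u,v)\,d\alpha\,d\beta.
\end{equation}
Let $B=\partial_1\partial_2\mu(0,0)$, extended so as to ignore the real coordinate.

Choose $0<s<r<r_0/2$ with $V_sV_s\subset V_r$ and $V_{2r}V_s^{-1}\cup V_s^{-1}V_{2r}\subset V_{r_0}$. Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, equal to 1 on $[0,r]$ and to 0 on $[2r,\infty)$. Define
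\[
\psi(g)=\big(\chi(\|\phi(g)\|)\,\phi(g),\ 1-\chi(\|\phi(g)\|)\big)\quad\text{for }g\in U,
\]
and $\psi(g)=(0,1)$ otherwise. Then $\|\psi(g)\|$ is at most 1 and comparable to $|g|$. For $g,h\in V_s$, both inequalities follow from (\ref{mu}).

Next, $\|\psi(gh)-\psi(g)\|\le C|h|$ for all $g,h$. This is trivial if $h\notin V_s$. If $h\in V_s$ and $g\in V_{r_0}$, it follows from (\ref{mu}), because $\psi$ is a Lipschitz function of $\phi$. If $h\in V_s$ and $g\notin V_{r_0}$, then $gh\notin V_{2r}$ and $\psi(gh)=\psi(g)$. This bound gives (\ref{first}) and (\ref{second}) when $|g|\ge s$. The case $|h|\ge s$ is symmetric. \epf

Our statements involve $|g|$ only up to constants, so from now on we set $|g|=\|\psi(g)\|$ and adjust $K$. By (\ref{first}) and the smoothness of inversion,
\begin{equation}\label{tri}
1+K|gh|\le(1+K|g|)(1+K|h|),\qquad |gh^{\pm1}|+|g^{-1}h|\le C(|g|+|h|).
\end{equation}
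For an interval $I$ of integers, $g_I$ denotes the product of the $g_k$, $k\in I$, in increasing order.

\begin{lemm}\label{lecauchy}
For any $G$-valued random variables $g_n$, the product $\hat g_n$ converges almost surely if and only if $E\sup_{n>m}|g_{(m,n]}|^2\to0$ as $m\to\infty$.
\end{lemm}

\pf Let $M_m=\sup_{n>m}|g_{(m,n]}|\le1$. If $\hat g_n$ converges, then $M_m\to0$. Conversely, suppose $EM_m^2\to0$. By (\ref{tri}), the decreasing sequence $\sup_{k\ge m}M_k$ is at most $CM_m$, so $M_m\to0$ almost surely. At such a sample point fix a large $m$. The sequence $\psi(g_{(m,n]})=\phi(g_{(m,n]})$ stays in a small closed ball of $\fg$, and is Cauchy by (\ref{first}). Hence $g_{(m,n]}$ converges. \epf

In the next two lemmas, $(g_k,w_k)$, $1\le k\le N$, are independent pairs, where $g_k\in G$ and $w_k\in\fg$ is centered. Put $W_I=\sum_{k\in I}w_k$. A \emph{control} is a function $\omega\ge0$ on the subintervals of $[1,N]$ such that $\omega(J)+\omega(J')\le\omega(J\cup J')$ for adjacent disjoint intervals $J,J'$, and
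\begin{equation}\label{control}
E\|W_I\|^2\le\omega(I),\qquad E\|\psi(g_k)-w_k\|\le\omega(\{k\}).
\end{equation}
Every nonempty interval $I$ splits into consecutive, possibly empty, pieces
\begin{equation}\label{split}
I=J\cup\{k\}\cup J',\qquad \omega(J),\ \omega(J')\le\omega(I)/2.
\end{equation}
Indeed, take the first $k$ with $\omega(I\cap[1,k])>\omega(I)/2$, or any $k$ if $\omega(I)=0$. Our use of this splitting is a discrete form of the sewing argument of rough path theory \cite{FP,gubinelli}. Exploiting the type of the space at each scale is an idea from L\^e's stochastic sewing lemma \cite{le}.

\begin{lemm}\label{learea}
Assume (H), let $\omega$ be a control, and put $Q_I=\sum_{j<k,\ j,k\in I}B(w_j,w_k)$. Then $E\|Q_I\|\le C\omega(I)$.
\end{lemm}

\pf Suppose first that $\fg$ has type $p>1$. With the splitting (\ref{split}),
\[
Q_I=Q_J+Q_{J'}+Z_I,\qquad Z_I=B(W_J,w_k)+B(W_{J\cup\{k\}},W_{J'}).
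\]
By independence, $Z_I$ is centered and $\|Z_I\|_{L^2}\le C\omega(I)$. Split $J$ and $J'$ in the same way, and continue until only empty intervals remain. The intervals $I'$ of generation $l\ge0$ are disjoint and satisfy $\omega(I')\le2^{-l}\omega(I)$. The corresponding $Z_{I'}$ are independent, so by (\ref{tc}) their sum has $L^p$ norm at most
\[
C\Big(\sum_{I'}\omega(I')^p\Big)^{1/p}\le C\,2^{-l(1-1/p)}\omega(I).
\]
Summing over $l$ proves the claim.

Suppose now that $\fg$ has property $(\Delta)$. We use the standard decoupling by a random subset. For $S\subset I$, let $a_{jk}=B(w_j,w_k)$ if $j\in S$ and $k\in I\setminus S$, and $a_{jk}=0$ otherwise. Then $Q_I$ is 4 times the average of $\sum_{j\le k}a_{jk}$ over all $S$. Fix $S$. Symmetrize the variables in $S$ and then those in $I\setminus S$, and apply $(\Delta)$ conditionally on the $w_k$. This gives
\[
\Big\|\sum_{j\le k}a_{jk}\Big\|_{L^2}\le C\Big\|B\Big(\sum_{j\in S}\eps_jw_j,\sum_{k\in I\setminus S}\eps_k'w_k\Big)\Big\|_{L^2}\le C\|W_I\|_{L^2}^2.
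\]
The last step uses the independence of the two arguments, and the fact that a subsum of $W_I$ has no larger $L^2$ norm than $W_I$. \epf

\begin{lemm}\label{lemain}
Assume (H). There are constants $\eta,A>0$ such that, for any control with $\omega_N:=\omega([1,N])\le\eta$,
\[
E\|\psi(\hat g_N)-W_{[1,N]}\|\le A\omega_N,\qquad E\max_{n\le N}|\hat g_n|^2\le A\omega_N.
\]
\end{lemm}

\pf Put $R_I=\psi(g_I)-W_I$ and $D_I=\psi(g_I)-\sum_{k\in I}\psi(g_k)-Q_I$. We prove by induction on the length of $I$ that
\begin{equation}\label{ind}
E\|D_I\|\le A_0\,\omega(I)^{3/2}.
\end{equation}
Here $A_0$ is chosen below and $\eta=\min(1,A_0^{-2})$. No other constant will depend on $A_0$.

If (\ref{ind}) holds for $I$, then $E\|D_I\|\le\omega(I)$. Also $|g_I|\le1$ implies $|g_I|^2\le2\|W_I\|^2+2\|R_I\|$. So (\ref{control}) and Lemma~\ref{learea} give
\begin{equation}\label{conseq}
E\|R_I\|\le C\omega(I),\qquad E|g_I|^2\le C\omega(I).
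\end{equation}
Let $I_1,I_2\subset I$ be consecutive intervals for which (\ref{ind}) holds. Then
\[
D_{I_1\cup I_2}-D_{I_1}-D_{I_2}=\psi(g_{I_1}g_{I_2})-\psi(g_{I_1})-\psi(g_{I_2})-B(W_{I_1},W_{I_2}).
\]
By (\ref{second}), the norm of this difference is at most
\[
K|g_{I_1}||g_{I_2}|(|g_{I_1}|+|g_{I_2}|)+\|B\|\big(\|R_{I_1}\|\,|g_{I_2}|+\|W_{I_1}\|\,\|R_{I_2}\|\big).
\]
By independence and (\ref{conseq}), its expectation is at most $C_1\omega(I)^{3/2}$.

We have $D_I=0$ if $I$ has at most one point. For a longer $I$, use (\ref{split}). Apply the last bound to $J,\{k\}$, and then, if $J'$ is nonempty, to $J\cup\{k\},J'$. All these intervals are shorter than $I$. Thus
\[
E\|D_I\|\le2A_0(\omega(I)/2)^{3/2}+2C_1\omega(I)^{3/2},
\]
and (\ref{ind}) follows with $A_0=8C_1$. So (\ref{conseq}) holds for all $I$, which proves the first assertion.

The second follows by Ottaviani's argument. By (\ref{tri}), $|\hat g_n|\le C_2(|\hat g_N|+|g_{(n,N]}|)$. By (\ref{conseq}), there is $C_3$ such that $P(|g_{(n,N]}|>\lambda/2C_2)\le1/2$ for all $n$ whenever $\lambda^2>C_3\omega_N$. Conditioning on the first $n$ with $|\hat g_n|>\lambda$, we obtain for such $\lambda$
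\[
P(\max_n|\hat g_n|>\lambda)\le2P(|\hat g_N|>\lambda/2C_2).
\]
Integrate against $2\lambda\,d\lambda$ and use (\ref{conseq}) once more. \epf

\section{Sufficiency}\label{sec3}

As in \cite{mak1,liao}, we may replace $x_n$ by $e$ on the event $[x_n\notin U]$. This leaves $b_n$ and $\xi_n$ unchanged, and it alters $(x_1,\ldots,x_N)$ with probability at most $\pi_N=\sum_{n\le N}P(x_n\notin U)$. So assume for the moment that all $x_n\in U$. To remove the means we use Liao's factorization
\[
\hat x_n=\hat z_n\hat b_n,\qquad z_n=\hat b_{n-1}x_n\hat b_n^{-1}.
\]

The map $(a,b,\xi)\mapsto\phi(a\,\phi^{-1}(\phi(b)+\xi)\,b^{-1}a^{-1})$ is smooth near $(e,e,0)$. It vanishes for $\xi=0$ and equals $\xi$ for $a=b=e$. Hence there is $s_1>0$ such that, if $\max_{n\le N}|\hat b_n|\le s_1$, then for $n\le N$
\begin{equation}\label{Tn}
\|T_n-\Id\|\le1/2,\qquad\|\psi(z_n)-T_n\xi_n\|\le C\|\xi_n\|^2.
\end{equation}
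The second bound is Taylor's formula when $\xi_n$ is small. Otherwise it holds because $\psi$ is bounded.

Put $w_n=T_n\xi_n$ and $W_n=w_1+\cdots+w_n$, and let
\[
v(I)=\max\sum_jE\|W_{I_j}\|^2,\qquad v_N=v([1,N]),
\]
where the maximum is over the partitions of $I$ into intervals $I_j$. By (\ref{Tn}), a constant multiple of $v$ is a control for the pairs $(z_n,w_n)$. Under (H), Lemma~\ref{lemain} therefore provides $\eta'>0$ such that
\begin{equation}\label{z}
E\|\psi(\hat z_N)-W_N\|+E\max_{n\le N}|\hat z_n|^2\le Cv_N\qquad\text{if }v_N\le\eta'.
\end{equation}
Now return to general $x_n$, and use (\ref{tri}) and $|\cdot|\le1$. Under (H), whenever $\max_{n\le N}|\hat b_n|\le s_1$, we get
\begin{equation}\label{upper}
E\max_{n\le N}|\hat x_n|^2\le\pi_N+C\max_{n\le N}|\hat b_n|^2+Cv_N.
\end{equation}

\noindent{\bf Proof of Theorem~\ref{th4}(a):} \ We may assume $\Lambda_p<\min(1,s_1^2)$. For an interval $I$, let $Y=\sum_{k\in I}\|w_k\|^p$. The $w_k$ are uniformly bounded and $EY\le C$, so $EY^2\le(EY)^2+C\,EY\le C\,EY$. By symmetrization and type $p$, since $1\le2/p\le2$,
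\[
E\|W_I\|^2\le C\,EY^{2/p}\le C\,E(Y+Y^2)\le C\sum_{k\in I}E\|\xi_k\|^p.
\]
Thus $v_N\le C\Lambda_p$, and (\ref{upper}) applies. \epf

\noindent{\bf Proof of Theorem~\ref{th2}:} \ Let $\fg$ have type $p$, and assume (G1), (G2), (G3$_p$). Apply Theorem~\ref{th4}(a) to $x_{m+1},\ldots,x_N$, and let $N\to\infty$ and then $m\to\infty$. By Lemma~\ref{lecauchy}, $\hat x_n$ converges almost surely.

Now suppose that $\fg$ does not have type $p$. We consider finite blocks $x_k=\phi^{-1}(\eps_ka_k)$, $k\le n$, with small $a_k\in\fg$. For these, $b_k=e$ and $\psi(x_k)=\xi_k=\eps_ka_k$. It suffices to find $c>0$ and blocks with
\begin{equation}\label{block}
E|\hat x_n|\ge c\qquad\text{and}\qquad\sum_k\|a_k\|^p\ \text{arbitrarily small}.
\end{equation}
Indeed, concatenate independent such blocks, the $j$th having $\sum\|a_k\|^p\le2^{-j}$. The resulting sequence satisfies (G1), (G2), (G3$_p$), but by Lemma~\ref{lecauchy} its product does not converge almost surely.

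\emph{Case 1: $\fg$ has no type greater than 1.} By Pisier's theorem \cite[Chapter 9]{LT}, for each $n$ there are unit vectors $u_1,\ldots,u_n$ with $\|\sum\pm u_k\|\ge n/2$ for all choices of signs. Take $a_k=tu_k/n$, with a fixed small $t\le1/(8K)$. By (\ref{tri}), $|\hat x_k|\le2t$ for all $k\le n$. Then (\ref{first}) gives $\|\psi(\hat x_n)-\sum\eps_ka_k\|\le2Kt^2$, so $|\hat x_n|\ge t/4$. On the other hand, $\sum\|a_k\|^p=t^pn^{1-p}\to0$.

\emph{Case 2: $\fg$ has some type greater than 1.} Then (H) holds. Let $\tau_n$ be the supremum of $\|\sum_{k\le n}\eps_ku_k\|_{L^2}$ subject to $\sum_{k\le n}\|u_k\|^p\le1$. It is finite, and $\tau_n\to\infty$. Choose $u_1,\ldots,u_n$ attaining at least $\tau_n/2$, and let $a_k=tu_k/\tau_n$. By the definition of $\tau_n$,
\[
E\Big\|\sum_{k\in I}\eps_ka_k\Big\|^2\le t^2\Big(\sum_{k\in I}\|u_k\|^p\Big)^{2/p}\le t^2\sum_{k\in I}\|u_k\|^p.
\]
So the right side is a control for the pairs $(x_k,\eps_ka_k)$, with total at most $t^2$. Kahane's inequality gives $E\|\sum\eps_ka_k\|\ge c_0t$ for an absolute constant $c_0>0$. By Lemma~\ref{lemain},
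\[
E|\hat x_n|\ge c_0t-At^2\ge c_0t/2
\]
for a fixed small $t$. Since $\sum\|a_k\|^p\le(t/\tau_n)^p\to0$, we again have (\ref{block}). \epf

\section{Necessity, part 1}\label{sec4}

In this section $\fg$ has cotype 2 and satisfies (H). Applying (\ref{tc}) to the block sums $W_{I_j}$ gives
\begin{equation}\label{vW}
v_n\le C\,E\|W_n\|^2.
\end{equation}
The difficulty is that (\ref{z}) can be used only when $\hat b_n$ and $W_n$ are already known to be small. We obtain both bounds together by induction.
\vspace{2ex}

\noindent{\bf Proof of Theorem~\ref{th4}(b):} \ Suppose $E\max_{n\le N}|\hat x_n|^2\le\delta^2$. We must show $\Lambda_2\le C\delta^2$, and may assume that $\delta$ is smaller than any given constant. As $x_n=\hat x_{n-1}^{-1}\hat x_n$, we have $E\max_n|x_n|^2\le C\delta^2$. By independence,
\[
1-\exp(-\pi_N)\le P(x_n\notin U\text{ for some }n\le N)\le C\delta^2,
\]
so $\pi_N\le C\delta^2$. After multiplying $\delta$ by a constant, we may therefore assume that all $x_n\in U$. Since $\|\phi(g)\|\le C|g|$ on $U$,
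\begin{equation}\label{steps}
|b_n|\le C\delta,\qquad\big\|\max_n\|\xi_n\|\,\big\|_{L^2}\le C\delta.
\end{equation}

We claim that there is a constant $L$ such that, for small $\delta$ and all $n\le N$,
\begin{equation}\label{boot}
|\hat b_n|\le L\delta,\qquad\|W_n\|_{L^2}\le L\delta.
\end{equation}
In the proof of the claim, the constants $C$ do not depend on $L$, but the required smallness of $\delta$ does.

The case $n=0$ is trivial. Assume (\ref{boot}) for all indices below $n$. By (\ref{tri}) and (\ref{steps}), $|\hat b_n|\le C(L+1)\delta\le s_1$. So (\ref{Tn}) holds up to index $n$, and $\|W_n\|_{L^2}\le C(L+1)\delta$. By (\ref{vW}), $v_n\le C(L+1)^2\delta^2\le\eta'$. Now apply (\ref{first}) to $\hat x_n=\hat z_n\hat b_n$, and (\ref{z}) to the first $n$ variables:
\[
E\|\psi(\hat x_n)-W_n-\psi(\hat b_n)\|\le Cv_n+K|\hat b_n|\,E|\hat z_n|\le C(L+1)^2\delta^2\le\delta.
\]
Hence $E\|W_n+\psi(\hat b_n)\|\le2\delta$. As $W_n$ is centered, Jensen's inequality gives $|\hat b_n|\le2\delta$, and then $E\|W_n\|\le4\delta$. By (\ref{HJ}) and (\ref{steps}), $\|W_n\|_{L^2}\le C_4\delta$, with $C_4$ independent of $L$. This proves (\ref{boot}) with $L=\max(2,C_4)$.

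Finally, (\ref{Tn}) and (\ref{tc}) give
\[
\sum_nE\|\xi_n\|^2\le4\sum_nE\|w_n\|^2\le C\,E\|W_N\|^2\le C\delta^2.
\]
Together with the bounds on $\pi_N$ and $\hat b_n$, this shows $\Lambda_2\le C\delta^2$. \epf

\noindent{\bf Proof of Theorem~\ref{th3} when $\fg$ has cotype 2:} \ Suppose that $\hat x_n$ converges almost surely. Then $\delta_m^2=E\sup_{n>m}|x_{(m,n]}|^2\to0$. Theorem~\ref{th4}(b), applied to $x_{m+1},\ldots,x_N$, shows that for large $m$
\[
\sum_{n>m}P(x_n\notin U)+\sup_{n>m}|b_{(m,n]}|^2+\sum_{n>m}E\|\xi_n\|^2\le C\delta_m^2.
\]
This gives (G1) and (G3), and also (G2) by Lemma~\ref{lecauchy}.

For the last assertion of the theorem, let $\Ad(a)$ be the derivative at $e$ of conjugation by $a$, read in the chart $\phi$. For the sequence that starts at $x_{m+1}$, the operator $T_n$ is replaced by $\Ad(\hat b_m)^{-1}T_n$. Under (G2), the operators $\Ad(\hat b_m)^{\pm1}$ are uniformly bounded, and so are the $T_n$ for large $n$.

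If $\hat x_n$ converges almost surely, (\ref{boot}) therefore shows that $\sum T_n\xi_n$ is Cauchy in $L^2$, so this series converges almost surely. Conversely, assume (G1), (G2) and the almost sure convergence of $\sum T_n\xi_n$. The terms are uniformly bounded, so the series converges in $L^2$. Apply (\ref{upper}) and (\ref{vW}) to $x_{m+1},\ldots,x_N$. We get $\delta_m\to0$, and Lemma~\ref{lecauchy} completes the proof. \epf

\section{Necessity, part 2}\label{sec5}

To finish the proof of Theorem~\ref{th3}, assume that (H) holds and that $\fg$ does not have cotype 2. We construct a convergent product that violates (G3). Lemma~\ref{lemain} cannot be applied to its individual factors, because their total variance is large. We apply it to groups of factors.

Let $\gamma_i$ be independent standard normal variables. Replacing the signs by the $\gamma_i$ does not change the notion of cotype 2 \cite{MP}. So for any $t>0$ with $2t^2\le\eta$ there are $u_1,\ldots,u_d\in\fg$ such that
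\[
E\Big\|\sum_i\gamma_iu_i\Big\|^2\le1,\qquad\sum_i\|u_i\|^2\ge t^{-2}.
\]
For a large integer $M$, define
\[
x_{k,i}=\phi^{-1}(tM^{-1/2}\eps_{k,i}u_i),\qquad 1\le k\le M,\quad1\le i\le d,
\]
with independent signs $\eps_{k,i}$, and order these variables lexicographically. Their truncated means are $e$, and their total contribution to the series (G3) is $t^2\sum\|u_i\|^2\ge1$.

Let $g_k=x_{k,1}\cdots x_{k,d}$ and
\[
w_k=\frac{t}{\sqrt M}\sum_i\eps_{k,i}u_i+\frac{t^2}{M}\sum_{i<j}\eps_{k,i}\eps_{k,j}B(u_i,u_j).
\]
The $w_k$ are centered. Repeated use of (\ref{second}) gives $\|\psi(g_k)-w_k\|\le C_uM^{-3/2}$, where $C_u$ denotes constants that may depend on $t$ and the $u_i$ but not on $M$.

Let $I$ be an interval of $m$ indices. The $L^2$ norm of a Rademacher sum is at most $\sqrt{\pi/2}$ times that of the corresponding Gaussian sum. We use this for the linear part of $W_I$. For the quadratic part we use, for each pair $i<j$, the orthogonality of the products $\eps_{k,i}\eps_{k,j}$ in $k$. The result is
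\[
\|W_I\|_{L^2}\le\sqrt{\pi/2}\;t\sqrt{m/M}+C_u\sqrt m/M.
\]
Since $\pi/2<2$, for large $M$ the function $\omega(I)=2t^2m/M$ is a control for the pairs $(g_k,w_k)$. Lemma~\ref{lemain} gives $E\max_k|\hat g_k|^2\le2At^2$. Every partial product of the $x_{k,i}$ is some $\hat g_k$ multiplied by an element $h$ with $|h|\le C_uM^{-1/2}$. So if $M$ is large enough, the maximum $X$ of $|\cdot|$ over all partial products of the block satisfies $EX^2\le Ct^2$.

Concatenate independent blocks of this kind, taking $t=2^{-j}\sqrt{\eta/2}$ in the $j$th, and let $X_j$ be the corresponding maxima. Each block contributes at least 1 to (G3), so (G3) fails. On the other hand $\sum_jEX_j<\infty$, so $\sum_jX_j<\infty$ almost surely. By (\ref{tri}), $\sup_{n>m}|x_{(m,n]}|\to0$ almost surely, and by Lemma~\ref{lecauchy} the product converges almost surely. Thus (G1)--(G3) are not necessary on $G$. This completes the proof of Theorem~\ref{th3}, and with it that of Theorem~\ref{th1}. \ $\Box$

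\end{document}
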